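\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{mrule}{Marking Rule}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Linear-Vertex Kernels for Test Cover\\ with Bounded and Unbounded Test Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{test cover} of a hypergraph with $n$ vertices and $m$ edges is a collection of edges that distinguishes every two vertices. For edges of size at most $r$, Crowston, Gutin, Jones, Muciaccia and Yeo showed that the problems of deciding whether there is a test cover of size $n-k$, or of size $m-k$, have kernels with $O(k^3r)$ and $O(k^6r^{16})$ vertices, respectively. For edges of arbitrary size, Basavaraju, Francis, Ramanujan and Saurabh reduced the first problem to $O(k^7)$ vertices.

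We make all three bounds linear in $k$. The $n-k$ problem has a kernel with $O(k)$ vertices, with no restriction on the edge sizes and an absolute constant. For each fixed $r\ge 2$ this kernel has $O(k^r)$ edges, and the exponent $r$ is optimal unless coNP$\,\subseteq\,$NP/poly. The $m-k$ problem has a kernel with $O(r^3k)$ vertices and edges. We also solve the $n-k$ problem in time $\min\{r,k\}^{O(k)}+(n+m)^{O(1)}$, which answers a question of Crowston et al.
\end{abstract}

\section{Introduction}

Let $H=(V,\cE)$ be a hypergraph with $n$ vertices and $m$ edges. An edge \emph{separates} two vertices if it contains exactly one of them, and a collection of edges is a \emph{test cover} if every two vertices are separated by one of its members. In {\sc Test Cover} we look for a smallest test cover contained in $\cE$. As is customary, $\cE$ itself is assumed to be a test cover. {\sc Test-$r$-Cover} is the special case in which no edge has more than $r$ vertices, where $r\ge 2$.

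The problem models the choice of a few binary tests that tell apart a given set of items, such as faults, diseases or proteins \cite{De,MorSha85}. It is NP-hard \cite{GareyJohnson}, already for $r=2$ \cite{De}. A smallest test cover has at most $m$ edges and, by a theorem of Bondy \cite{Bon72}, at most $n-1$ edges. This leads to two problems with parameter $k$:
\begin{description}
\item[{\sc TestCover}$(n-k)$:] Does $\cE$ contain a test cover of size at most $n-k$?
\item[{\sc TestCover}$(m-k)$:] Does $\cE$ contain a test cover of size at most $m-k$?
\end{description}
Their restrictions to edges of size at most $r$ are written {\sc Test-$r$-Cover}$(n-k)$ and {\sc Test-$r$-Cover}$(m-k)$.

Crowston, Gutin, Jones, Saurabh and Yeo \cite{CGJSY} proved that {\sc TestCover}$(n-k)$ is fixed-parameter tractable and that {\sc TestCover}$(m-k)$ is W[1]-hard. Gutin, Muciaccia and Yeo \cite{GMY} showed that {\sc TestCover}$(n-k)$ has no kernel of polynomial size unless coNP$\,\subseteq\,$NP/poly. Bounding the edge sizes changes both negative results. Crowston, Gutin, Jones, Muciaccia and Yeo \cite{CGJMY} gave a kernel with $18k^3r$ vertices and $(18k^3r)^r$ edges for {\sc Test-$r$-Cover}$(n-k)$, and a kernel with $O(k^6r^{16})$ vertices and edges for {\sc Test-$r$-Cover}$(m-k)$. They asked whether the first problem can be solved in time $f(r)^{O(k)}(n+m)^{O(1)}$ for some function $f$.

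Later, Basavaraju, Francis, Ramanujan and Saurabh \cite{BFRS} showed that the number of \emph{vertices} in {\sc TestCover}$(n-k)$ can be made polynomial in $k$ even for unbounded edges. They obtained $O(k^7)$ vertices, and an algorithm running in time $2^{O(k^2)}(n+m)^{O(1)}$. Chakraborty, Foucaud, Majumdar and Tale \cite{CFMT} solved {\sc Test Cover} in time $2^{O(n\log n)}(n+m)^{O(1)}$. To our knowledge, these are the best bounds so far.

In this paper we determine the optimal dependence on $k$ in all of these kernels, and we improve both algorithms.
\begin{enumerate}
\item {\sc TestCover}$(n-k)$ has a kernel with $O(k)$ vertices (Corollary \ref{cor:kernel}). This is our main result. The constant does not depend on the edge sizes. The kernel is an induced subhypergraph, so it also applies to {\sc Test-$r$-Cover}$(n-k)$.
\item For each fixed $r\ge2$, {\sc Test-$r$-Cover}$(n-k)$ has a kernel with $O(k^r)$ edges, and none with $O(k^{r-\varepsilon})$ edges unless coNP$\,\subseteq\,$NP/poly (Theorem \ref{thm:size}).
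\item {\sc Test-$r$-Cover}$(m-k)$ has a kernel with at most $14r^3k$ vertices and $8r^3k$ edges (Theorem \ref{thm:mk}).
\item {\sc Test-$r$-Cover} can be solved in time $r^{O(n)}(n+m)^{O(1)}$, and {\sc Test-$r$-Cover}$(n-k)$ in time $\min\{r,k\}^{O(k)}+(n+m)^{O(1)}$ (Theorem \ref{thm:alg} and Corollary \ref{cor:alg}). This answers the question of \cite{CGJMY} with $f(r)=r$.
\end{enumerate}
The linear bounds in 1 and 3 are optimal in $k$ up to a constant factor unless P$\,=\,$NP (Remark \ref{rem:linear}). The constant in 1 is very large, and we have not tried to optimize it.

The proof of the main result starts, as in \cite{CGJMY}, from a greedy partition of $V$ into $O(k)$ parts on which the edges do not cross. The kernel of \cite{CGJMY} then marks about $k$ edges for each pair of parts. We instead attach to each pair of edges a vector in a space of dimension $O(k)$, and look for one well-spread family of pairs whose vectors span all the others. Finding it is a matching problem of the type studied by Haxell \cite{Haxell}. Algorithms for such problems were first used for kernelization, as far as we know, by Bessy, Bougeret, Thilikos and Wiederrecht \cite{BBTW}.

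Section \ref{sec:prelim} collects notation and two known lemmas. Section \ref{sec:mk} treats the $m-k$ problem. Section \ref{sec:pack} proves the matching result, and Section \ref{sec:nk} uses it to obtain the main theorem. Section \ref{sec:size} contains the lower bounds, Section \ref{sec:alg} the algorithm, and Section \ref{sec:d} some open problems.

{\bf Basics on Parameterized Complexity.} A problem with instances $(I,k)$ is \emph{fixed-parameter tractable} if it can be solved in time $f(k)|I|^{O(1)}$ for some computable function $f$. A \emph{kernel} is an equivalent instance of the same problem, computed in polynomial time, whose size and parameter are bounded by a function of $k$. When our algorithms can answer {\sc Yes} or {\sc No} directly, they output a fixed instance with that answer. We assume throughout that $k\ge1$. See \cite{Cygan} for further background.

\section{Additional terminology, notation and preliminaries}\label{sec:prelim}

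We write $\tau(H)$ for the smallest size of a test cover in $H$. A collection $\cT\subseteq\cE$ \emph{covers} a vertex if one of its edges contains it, and \emph{separates} two vertices if one of its edges does. The \emph{classes} of $\cT$ are the maximal sets of vertices no two of which are separated by $\cT$, and $\cl(\cT)$ is their number. The \emph{gain} of $\cT$ is
\[ g(\cT)=\cl(\cT)-|\cT|, \]
and $g(H)$ is the largest gain of a subcollection of $\cE$. Note that $g(\emptyset)=1$.

For $W\subseteq V$, the \emph{trace} of an edge $e$ on $W$ is $e\cap W$. The hypergraph $H[W]$ has vertex set $W$, and its edges are the nonempty traces; they form a test cover of $W$. An edge $e$ \emph{cuts} a set $K$ if $K\cap e$ and $K\setminus e$ are nonempty. Two edges $e,f$ \emph{cross} on $K$ if the four sets $K\cap e\cap f$, $(K\cap e)\setminus f$, $(K\cap f)\setminus e$ and $K\setminus(e\cup f)$ are all nonempty.

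The next two lemmas are essentially from \cite{CGJSY,CGJMY}. We include the short proofs.

\begin{lemma}\label{lem:gain}
We have $g(H)=n-\tau(H)$, and $g(H[W])\le g(H)$ for every nonempty $W\subseteq V$. If $W$ meets every class of $\cT\subseteq\cE$, then $g(H[W])\ge g(\cT)$.
\end{lemma}
\begin{proof}
If a collection is not a test cover, we can add an edge separating two vertices of one class, and this does not lower the gain. So the largest gain is attained by a test cover, and hence by a smallest one. Replacing edges of $H[W]$ by edges of $H$ with these traces loses no class. Replacing the edges of $\cT$ by their nonempty traces loses no class if $W$ meets all of them. Neither replacement increases the number of edges.
\end{proof}

\begin{lemma}\label{lem:partition}
In polynomial time we can partition $V$ into sets $K_1,\dots,K_p$, with $p\le 3g(H)$, such that each edge cuts at most one $K_i$ and no two edges cross on any $K_i$.
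\end{lemma}
\begin{proof}
Start with $\cF=\emptyset$ and, while adding one or two edges increases the gain of $\cF$, add them. At the end $|\cF|\le 2g(\cF)$, so $\cF$ has $|\cF|+g(\cF)\le 3g(H)$ classes. An edge cutting two of these classes, or two edges crossing on one of them, would increase the gain.
\end{proof}

\section{Linear kernel for {\sc Test-$r$-Cover}$(m-k)$}\label{sec:mk}

In this section every edge has at most $r$ vertices. We show that the $k$ omitted edges can be chosen from a set of $O(r^2k)$ candidates, and then compress the rest of the instance.

An edge $e$ is \emph{critical} in a test cover $\cS$ if $\cS\setminus\{e\}$ is not a test cover. In that case some pair of vertices is separated by $e$ and by no other edge of $\cS$; we call it a \emph{critical pair} for $e$. An edge is \emph{essential} if it is critical in $\cE$, and \emph{pendant} if it contains a vertex that lies in no other edge of $\cE$.

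\begin{lemma}\label{lem:critical}
Let $\cS$ be a test cover that omits at most $k-1$ edges. Then at most $r^2(k-1)$ edges are critical in $\cS$ and neither essential nor pendant. If $\cS$ covers all vertices, then at most $r^2(k-1)$ non-essential edges are critical in $\cS$.
\end{lemma}
\begin{proof}
A vertex $x$ covered by $\cS$ belongs to at most $r$ critical pairs. Indeed, fix $f\in\cS$ containing $x$. At most $r-1$ critical pairs $\{x,y\}$ have $y\in f$. If $y\notin f$, then $y$ lies in exactly the same edges of $\cS\setminus\{f\}$ as $x$, and this determines $y$.

Let $X$ be the set of vertices covered by both $\cS$ and $\cE\setminus\cS$. As $|X|\le r(k-1)$, at most $r^2(k-1)$ edges have a critical pair meeting $X$. Let $e$ be a non-essential edge with a critical pair $\{x,z\}$ disjoint from $X$. Some edge outside $\cS$ separates this pair; say it contains $z$. Then $\cS$ does not cover $z$, so $e$ is the only edge of $\cS$ containing $x$. Since $x\notin X$, no other edge of $\cE$ contains $x$. Thus $e$ is pendant and $\cS$ leaves a vertex uncovered, which proves both statements.
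\end{proof}

\begin{lemma}\label{lem:candidates}
In polynomial time we can either answer {\sc Yes} or find a set $\cA$ of at most $(2r^2+1)k$ edges with the following property: if some $k$ edges can be omitted from $\cE$ to leave a test cover, then some $k$ edges of $\cA$ can.
\end{lemma}
\begin{proof}
Find an inclusion-minimal test cover. If it omits at least $k$ edges, answer {\sc Yes}. Otherwise, as all its edges are critical in it, Lemma \ref{lem:critical} shows that at most $(r^2+1)(k-1)$ edges of $\cE$ are neither essential nor pendant. Let $\cA$ consist of these edges and of $r^2(k-1)+1$ non-essential pendant edges, or all of them if there are fewer.

Let $\cS$ be a test cover that omits exactly $k$ edges, one of which, $o$, is not in $\cA$. Then $o$ is pendant, and $\cA$ contains $r^2(k-1)+1$ non-essential pendant edges. A test cover leaves at most one vertex uncovered. Hence $o$ is the only pendant edge omitted by $\cS$, and $\cS\cup\{o\}$ covers all vertices. By Lemma \ref{lem:critical}, some pendant edge $o'\in\cA$ is not critical in $\cS\cup\{o\}$. Now $(\cS\cup\{o\})\setminus\{o'\}$ is a test cover that omits $k$ edges, all from $\cA$.
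\end{proof}

\begin{theorem}\label{thm:mk}
{\sc Test-$r$-Cover}$(m-k)$ has a kernel with at most $14r^3k$ vertices and at most $8r^3k$ edges.
\end{theorem}
\begin{proof}
Take $\cA$ from Lemma \ref{lem:candidates} and put $\cB=\cE\setminus\cA$. Let $K_0$ be the possibly empty set of vertices not covered by $\cB$. Call any other class of $\cB$ a \emph{block} if it has at least two vertices, and let $W$ be the union of $K_0$ and the blocks. Each class of $\cB$ has at most one vertex not covered by $\cA$. So there are at most $r|\cA|$ blocks, and $|W|\le 2r|\cA|+1$. A block has at most $r$ vertices. If it has exactly $r$ we call it \emph{full}; it is then an edge of $\cB$ and meets no other edge of $\cB$.

We build a hypergraph $H'$, for the moment allowing empty and repeated edges. Start with the vertex set $W$, the traces on $W$ of the edges of $\cA$, and the full blocks as edges. For each other block $K$ (there is none if $r=2$), add the gadget of \cite{CGJMY}: four new vertices $x_1,\dots,x_4$ and the edges $K\cup\{x_1\}$, $\{x_1,x_2,x_3\}$ and $\{x_3,x_4\}$. These edges are essential, because of the pairs $\{x_1,x_2\}$, $\{x_3,x_4\}$ and $\{x_2,x_3\}$. The gadget edges and full blocks separate all pairs except those inside $K_0$ or inside a block.

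It follows that the edges of $H'$ form a test cover. Moreover, if $k$ edges of $\cA$ can be omitted in $H$, then their traces can be omitted in $H'$.

Conversely, suppose that $k$ edges can be omitted in $H'$. They are traces or full blocks, and we omit the corresponding edges in $H$. The classes of the remaining part of $\cB$ are those of $\cB$, except that the omitted full blocks merge with $K_0$. So two vertices not separated by this part lie in $W$, and are separated neither by a gadget edge nor by a remaining full block. They are therefore separated by a remaining trace, and so by a remaining edge of $\cA$. Hence $(H,k)$ and $(H',k)$ are equivalent.

Finally, delete empty edges and extra copies of edges from $H'$, lowering $k$ by one for each deletion and answering {\sc Yes} if $k$ reaches $0$. The result has at most $6r|\cA|+1\le 14r^3k$ vertices and at most $(3r+1)|\cA|\le 8r^3k$ edges.
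\end{proof}

\section{A packing lemma}\label{sec:pack}

This section does not involve test covers. Let $\Omega$ be a finite set with a reflexive and symmetric relation, called \emph{near}, in which each element is near at most $D$ elements. We are given a list of \emph{units}. Each unit has a \emph{support}, consisting of two elements of $\Omega$, and a vector over $\mathrm{GF}(2)$. Two units \emph{conflict} if an element in the support of one is near an element in the support of the other. A \emph{packing} is a set of units no two of which conflict. A unit \emph{avoids} $Y\subseteq\Omega$ if its support is disjoint from $Y$, and a set of units avoids $Y$ if all its members do.

Write $\spn{P}$ for the span of the vectors of a set $P$ of units, and $L$ for the span of all the vectors. Put $\mu=2D$ and $c=8\mu^2(\mu+1)$.

The next lemma is a form of Haxell's theorem \cite{Haxell} in which the goal is to span a vector space. An existence result of this kind for matroids appears in Christoph, Knierim, Martinsson and Steiner \cite{CKMS}. Polynomial-time versions of Haxell's theorem are due to Annamalai \cite{Annamalai} and to Graf and Haxell \cite{GrafHaxell}, and Davies, Rothvoss and Zhang \cite{DRZ} treat a related problem with a matroid constraint. Our proof borrows from these algorithms the idea of geometrically growing layers. We can afford poor constants, which keeps it short.

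\begin{lemma}\label{lem:pack}
In polynomial time we can find one of the following:
\begin{enumerate}
\item[(i)] a packing $P$ with $\spn{P}=L$;
\item[(ii)] a set $Y\subseteq\Omega$ such that the vectors of the units avoiding $Y$ span a subspace of $L$ of codimension $\Delta\ge1$, and $|Y|\le 8c\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a set $P$ of units, let $d(P)$ be the codimension of $\spn{P}$ in $L$, and let $N(P)$ be the set of elements near an element in the support of a member of $P$. Then $|N(P)|\le\mu|P|$, and a unit avoids $N(P)$ if and only if it conflicts with no member of $P$. The supports in a packing are disjoint, so a unit conflicts with at most $\mu$ members of any packing.

We describe a recursive procedure {\sc Halve}$(Y,P)$. Its input is a set $Y$ and a packing $P$ avoiding $Y$, with $d=d(P)\ge1$ and $|Y|\le cd$. It either stops the whole computation with outcome (ii), or returns a packing $P^*$ avoiding $Y$ with $\spn{P^*}\supseteq\spn{P}$ and $d(P^*)\le d/2$.

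\medskip\noindent
\textbf{Step 1:} Build sets $S_1,\dots,S_{8\mu}$ of $\lceil 3d/4\rceil\le d$ units each, one unit at a time. Let $S$ denote the set of all units chosen so far in this step. A unit may be added to the current set $S_j$ if it avoids $Y\cup N(S)$ and its vector is not in $\spn{P\cup S_j}$.

Suppose that no such unit exists while $|S_j|<3d/4$. Then the vectors of all units avoiding $Y\cup N(S)$ lie in $\spn{P\cup S_j}$, which has codimension greater than $d/4$. Since $|Y\cup N(S)|\le cd+8\mu^2d\le 2cd$, we stop with outcome (ii). Otherwise we obtain a packing $S$ of at most $8\mu d$ units that avoids $Y$.

\medskip\noindent
\textbf{Step 2:} Let $Q$ be the set of members of $P$ that conflict with a member of $S$, so that $|Q|\le 8\mu^2d$. Put $Y'=Y\cup N(S)\cup N(Q)$ and $P'=P\setminus Q$. Then $P'$ avoids $Y'$, and
\[ |Y'|\le cd+8\mu^2d+8\mu^3d=2cd. \]
While $d(P')>2d$, replace $P'$ by {\sc Halve}$(Y',P')$. These calls are legal because $|Y'|\le c\,d(P')$.

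\medskip\noindent
\textbf{Step 3:} Now $d(P')\le 2d$ and $\spn{P'}\supseteq\spn{P\setminus Q}$. So we can choose $Q'\subseteq Q$ with $|Q'|\le 2d$ and $\spn{P'\cup Q'}\supseteq\spn{P}$. At most $2\mu d$ members of $S$ conflict with a member of $Q'$, so some $S_j$ contains at most $d/4$ of them. Let $S'$ be the rest of this $S_j$, and return $P^*=P'\cup Q'\cup S'$.

\medskip
The set $P^*$ avoids $Y$. It is a packing because $P'$ avoids $N(S)\cup N(Q)$, and by the choice of $S'$. Its span contains $\spn{P}$ and at least $d/2$ vectors that are independent modulo $\spn{P}$. Hence $d(P^*)\le d/2$.

Let $\ell=\dim L$. We show by downward induction on $d$ that a call with codimension $d$ generates at most $(\ell/d)^2$ calls, itself included. This is clear if it makes no recursive call. Otherwise $\ell>2d$, and its recursive calls, read from last to first, have codimensions greater than $2d,4d,8d,\dots$. So the total is at most $1+\sum_{i\ge1}(\ell/2^id)^2=1+\frac13(\ell/d)^2\le(\ell/d)^2$.

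To prove the lemma, start with $P=\emptyset$ and replace $P$ by {\sc Halve}$(\emptyset,P)$ while $d(P)\ge1$.
\end{proof}

\section{Linear-vertex kernel for {\sc TestCover}$(n-k)$}\label{sec:nk}

In this section the edges may have any size. Fix the partition $K_1,\dots,K_p$ of Lemma \ref{lem:partition}. We represent $H$ by a forest with $p$ trees and mark $O(p)$ of its nodes. We then find $O(p)$ edges that can replace, in any solution, all edges acting away from the marked nodes.

For each $i$ there is a tree whose leaves are the vertices of $K_i$, whose other nodes have degree three, and in which the bipartition of $K_i$ given by any edge that cuts $K_i$ arises by deleting a single tree edge. This is the standard representation of non-crossing bipartitions \cite{Buneman}. If $|K_i|=1$, the tree is a single node, which counts as a leaf. Otherwise fix $x\in K_i$, and for each edge $e$ cutting $K_i$ take the one of $K_i\cap e$ and $K_i\setminus e$ that misses $x$. Any two of these sets are nested or disjoint. Extend them to a maximal family of nonempty subsets of $K_i\setminus\{x\}$ with this property. Its inclusion diagram is a rooted binary tree, and we attach $x$ to the root.

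Let $F$ be the union of these $p$ trees. To keep it apart from $H$, we speak of the \emph{nodes} and \emph{links} of $F$; the vertices of $H$ are its leaves. An edge that cuts some $K_i$ is \emph{carried} by the link that gives its bipartition. The other edges are carried by no link. We regard each edge $e$ as a $0/1$ function on the nodes: it is the unique extension of the indicator function of $e$ that differs at the two ends of a link exactly when this link carries $e$. The edge $e$ \emph{separates} nodes $x,y$ if $e(x)\ne e(y)$. If a link $t$ does not carry $e$, we write $e(t)$ for the value of $e$ at its ends.

Two links are \emph{near} if they are equal, or lie in the same tree with at most four links between them. Each link is near at most $D=125$ links.

We maintain a set $M$ of \emph{marked} nodes and a set of \emph{ties}, which are pairs of marked nodes. Both are initially empty. A link is \emph{dead} if it has a marked end. It is \emph{live} if it is not dead and carries at least one edge. For nodes $x,y$, let $\Sigma(x,y)$ be the set of live links that carry an edge separating $x$ and $y$. Let $F^+$ be $F$ together with the ties. We will ensure that $F^+$ is a forest and that $\Sigma(x,y)=\emptyset$ for every tie $xy$. The components of $F^+$ are called \emph{groups}.

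Two distinct live links are \emph{partners} if they share an end that is also an end of a dead link. A \emph{unit} is a pair of edges $e,f$ carried by distinct live links $t,t'$, respectively, that are not partners. Its support is $\{t,t'\}$, and its vector is the function $q_{ef}$ on the nodes given by
\[
q_{ef}(x)=\begin{cases}1&\text{if } e(x)\ne e(t')\text{ and } f(x)\ne f(t),\\ 0&\text{otherwise.}\end{cases}
\]
This function is constant on every tree of $F$. That is clear for a tree containing neither $t$ nor $t'$. On a tree containing $t$ but not $t'$ we have $f(x)=f(t)$, so $q_{ef}$ vanishes, and symmetrically. On a tree containing both, $q_{ef}$ vanishes because the side of $t$ away from $t'$ is disjoint from the side of $t'$ away from $t$. Hence the span $L$ of the vectors of all units has dimension at most $p$. Marking a node can destroy units but never creates one, so $L$ can only shrink.

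We apply the following rules, each only when the earlier ones do not apply.

\begin{mrule}\label{rule:tie}
If nodes $x,y$ lie in different groups and $|\Sigma(x,y)|\le 8$, mark $x$, $y$ and one end of each link in $\Sigma(x,y)$, and add the tie $xy$.
\end{mrule}

\begin{mrule}\label{rule:live}
If a path of $F$ between two marked nodes has at least one and at most $16$ live links, mark one end of each of these links.
\end{mrule}

\begin{mrule}\label{rule:short}
If a path of $F$ between two marked nodes has at most six links and contains an unmarked node, mark all its nodes.
\end{mrule}

\begin{mrule}\label{rule:pack}
Apply Lemma \ref{lem:pack} to the units, with $\Omega$ the set of links. In outcome (ii), mark one end of each link in $Y$. In outcome (i), stop.
\end{mrule}

\begin{lemma}\label{lem:marks}
The process stops in polynomial time, with $|M|=O(p)$.
\end{lemma}
\begin{proof}
Rule \ref{rule:tie} is applied fewer than $p$ times. Rule \ref{rule:pack} marks at most $8c$ nodes for each dimension that it removes from $L$, and removes at least one unless it stops. So these two rules mark at most $a=(10+8c)p$ nodes in total.

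Call two marked nodes equivalent if they are joined by a path of $F$ with no live link. Marking one node raises the number of equivalence classes by at most one. Rule \ref{rule:live} lowers this number and Rule \ref{rule:short} does not raise it. Hence Rule \ref{rule:live} is applied at most $a$ times, and marks at most $16a$ nodes.

Similarly, marking one node raises the number of components of the subforest induced by $M$ by at most one, and Rule \ref{rule:short} lowers it. So Rule \ref{rule:short} is applied at most $17a$ times, and marks at most five nodes each time. Thus $|M|\le102a$.
\end{proof}

From now on all terms refer to the final state. Let $\cC$ be the set of edges carried by live links. We have a packing whose vectors span $L$, and we may assume that it has at most $p$ units. Let $\cI\subseteq\cC$ be the set of edges in these units, so that $|\cI|\le 2p$. A link carrying an edge of $\cI$ is an \emph{$\cI$-link}. We record three facts.

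\begin{enumerate}
\item[(F1)] Each link carries at most one edge of $\cI$, and two distinct near $\cI$-links form the support of a unit of the packing. In particular, no two $\cI$-links are partners, and no three are pairwise near.
\item[(F2)] A live link has at most one partner. Indeed, by Rule \ref{rule:short} at most one of its ends is an end of a dead link, and this end has degree at most three.
\item[(F3)] If $\cI$ does not separate nodes $u$ and $w$, then $q(u)=q(w)$ for every $q\in L$. Indeed, this holds for the vectors of the packing, and they span $L$.
\end{enumerate}

\begin{lemma}\label{lem:groups}
Any two nodes in different groups are separated by $\cI$.
\end{lemma}
\begin{proof}
Suppose not. Among the pairs $u,w$ of nodes in different groups that $\cI$ does not separate, choose one for which $\Sigma=\Sigma(u,w)$ is smallest. By Rule \ref{rule:tie}, $|\Sigma|\ge9$.

For each $t\in\Sigma$, fix an edge $e_t$ that is carried by $t$ and separates $u$ and $w$. Say that a link $t'\ne t$ is \emph{on the $u$-side of $t$} if $e_t(t')=e_t(u)$, and \emph{on the $w$-side of $t$} otherwise. Let $t^*$ be the partner of $t$, or $t^*=t$ if it has none.

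\begin{description}
\item[Claim A:] Let $t\in\Sigma$, and let $f$ be an edge carried by a live link $t'\notin\{t,t^*\}$. If $t'$ is on the $w$-side of $t$, then $f(u)=f(t)$. If $t'$ is on the $u$-side of $t$, then $f(w)=f(t)$.

{\em Proof of Claim A:} The edges $e_t,f$ form a unit; let $q$ be its vector. If $t'$ is on the $w$-side, then $e_t(w)=e_t(t')$, so $q(w)=0$. By (F3), $q(u)=0$. As $e_t(u)\ne e_t(t')$, this forces $f(u)=f(t)$. The other case is symmetric.

\item[Claim B:] Some $t\in\Sigma$ has at least two links of $\Sigma\setminus\{t,t^*\}$ on each of its sides.

{\em Proof of Claim B:} Let $t,t'\in\Sigma$ be distinct and not partners. Claim A with $f=e_{t'}$ shows that $t'$ is on the $w$-side of $t$ if and only if $t$ is on the $u$-side of $t'$. So exactly one of the two links is on the $w$-side of the other. Suppose that $s$ links $t\in\Sigma$ have at most one link of $\Sigma\setminus\{t,t^*\}$ on their $w$-side. By (F2), at least $s(s-2)/2$ pairs of them are not partners. Hence $s(s-2)/2\le s$, that is, $s\le4$. The same bound holds for the $u$-side, and $|\Sigma|\ge 9$.
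\end{description}

Take $t$ as in Claim B. By (F1), the links $t$ and $t^*$ together carry at most one edge of $\cI$. If there is such an edge, let $v$ be the end of its link that it does not separate from $u$. Otherwise let $v$ be either end of $t$. In both cases $f(v)=f(t)$ for every edge $f$ carried by a link other than $t$ and $t^*$. If such an $f$ belongs to $\cI$, then Claim A gives $f(v)\in\{f(u),f(w)\}=\{f(u)\}$. So $\cI$ separates $v$ neither from $u$ nor from $w$.

Let $t'\in\Sigma(u,v)\setminus\{t,t^*\}$, and let $f$ be an edge carried by $t'$ with $f(u)\ne f(v)=f(t)$. By Claim A, $t'$ is on the $u$-side of $t$ and $f(w)=f(t)\ne f(u)$, so $t'\in\Sigma$. Therefore $\Sigma(u,v)$ is contained in $\Sigma\cup\{t^*\}$ and misses the two links on the $w$-side given by Claim B. Thus $|\Sigma(u,v)|<|\Sigma|$, and by symmetry $|\Sigma(v,w)|<|\Sigma|$. But $v$ lies in a different group from at least one of $u$ and $w$, which contradicts the choice of this pair.
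\end{proof}

Next we extend $\cI$ so that it also separates marked nodes within a tree. Since the inner nodes of $F$ are not vertices of $H$, we must take care that the chosen edges do not enclose a part of $F$ that has no vertex.

\begin{lemma}\label{lem:J}
In polynomial time we can find a set $\cJ$ with $\cI\subseteq\cJ\subseteq\cC$ and $|\cJ|\le 2p+|M|$, whose edges are carried by distinct links, called \emph{$\cJ$-links}, such that the following hold.
\begin{enumerate}
\item[(a)] If a path of $F$ between two marked nodes contains a live link, then it contains a $\cJ$-link.
\item[(b)] Let $F^-$ be $F$ with the dead links and the $\cJ$-links deleted. Every component of $F^-$ that contains an end of a $\cJ$-link contains a vertex of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Root every tree that meets $M$ at a marked node. For $x\in M$, let $\ell_1(x),\ell_2(x),\dots$ be the live links, in order, on the path from $x$ to the root. By Rule \ref{rule:live} there are either none or at least $17$. In the latter case, call $\ell_6(x)$ a \emph{port} if none of $\ell_5(x),\ell_6(x),\ell_7(x)$ is an $\cI$-link. Let $\cJ$ consist of $\cI$ and one edge carried by each port.

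A path as in (a) has at least $17$ live links, and is the union of initial parts of the paths from its two ends to the root. So for one end $x$ it contains $\ell_5(x),\ell_6(x)$ and $\ell_7(x)$, and one of these is a $\cJ$-link. This proves (a).

For (b), we first show that a port is near no other port and no dead link. If ports $\ell_6(x)$ and $\ell_6(y)$ are near, then the path from $x$ to $y$ has at most $6+4+6$ live links, and hence none by Rule \ref{rule:live}. Then $\ell_i(x)=\ell_i(y)$ for all $i$, so the two ports coincide. If a port $\ell_6(x)$ is near a dead link with marked end $y$, then in the same way $\ell_i(x)=\ell_i(y)$ for all $i$. But then the five links $\ell_1(y),\dots,\ell_5(y)$ lie between the dead link and the port, a contradiction.

Suppose that a component $\Phi$ of $F^-$ contains an end of a $\cJ$-link but no vertex. All nodes of $\Phi$ are unmarked and have degree three in $F$. Call a link of $F$ with exactly one end in $\Phi$ a \emph{boundary link}; it is dead, a port or an $\cI$-link. Two dead boundary links are not near, as otherwise Rule \ref{rule:short} would apply to their marked ends. So among pairwise near boundary links at most one is dead or a port, and by (F1) at most two are $\cI$-links.

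\medskip
{\em Case 1:} $\Phi$ has at least two nodes.

Root $\Phi$ at any node. If its depth is one, let $\Phi'=\Phi$. Otherwise let $\Phi'$ consist of the grandparent of a deepest node and all its descendants. Then $\Phi'$ is a subtree of diameter at most four, and if it has $j$ nodes then $j+2$ links of $F$ leave it. In the first case $j\ge2$ and all these links are boundary links. In the second $j\ge3$ and all but at most one are. Either way we obtain four pairwise near boundary links, a contradiction.

\medskip
{\em Case 2:} $\Phi$ is a single node.

Two of its three links are $\cI$-links, and the third is dead or a port. If it is dead, the two $\cI$-links are partners, contrary to (F1). If it is a port $\ell_6(x)$, then one of the two $\cI$-links continues the path from $x$ to the root at this node. That link is $\ell_5(x)$ or $\ell_7(x)$, contrary to the definition of a port.
\end{proof}

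\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma$ and a polynomial-time algorithm which, given an instance $H=(V,\cE)$ of {\sc Test Cover}, finds $W\subseteq V$ such that
\[ g(H[W])=g(H)\qquad\text{and}\qquad |W|\le\gamma\, g(H). \]
\end{theorem}
\begin{proof}
Let $W$ contain one vertex from each component of $F^-$ that has a vertex. By Lemmas \ref{lem:partition}, \ref{lem:marks} and \ref{lem:J},
\[ |W|\le p+3|M|+|\cJ|=O(p)=O(g(H)). \]

Choose $\cT\subseteq\cE$ with $g(\cT)=g(H)$, and put $\cT_0=\cT\setminus\cC$ and $\cT'=\cT_0\cup\cJ$. Each edge of $\cT_0$ is carried by a dead link or by no link. So the edges of $\cT'$ are constant on each component of $F^-$, and $W$ meets every class of $\cT'$. By Lemma \ref{lem:gain}, it suffices to show that $g(\cT')\ge g(\cT)$.

Define a graph $\Theta$ on the nodes of $F$. Two distinct nodes are adjacent if they are the ends of a live link, or if $\cT_0\cup\cC$ does not separate them. Every link that is not dead belongs to $\Theta$, since it is live or carries no edge. Let $\kappa$ be the number of components of $\Theta$ that contain a vertex of $H$.

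\begin{description}
\item[Claim C:] $g(\cT)\le\kappa-|\cT_0|$.

{\em Proof of Claim C:} Delete from $\Theta$ the live links that carry an edge of $\cT$. At most $\kappa+|\cT\setminus\cT_0|$ of the resulting components contain a vertex. No edge of $\cT$ separates two nodes that are still adjacent. Hence $\cl(\cT)\le\kappa+|\cT\setminus\cT_0|$.
\end{description}

Let $\Theta^-$ be $\Theta$ with the $\cJ$-links deleted. It contains $F^-$.

\begin{description}
\item[Claim D:] Exactly $\kappa+|\cJ|$ components of $\Theta^-$ contain a vertex of $H$.

{\em Proof of Claim D:} An edge of $\cJ$ separates the ends of its own link and no other pair adjacent in $\Theta$. So no $\cJ$-link lies on a cycle of $\Theta$. A component of $\Theta$ with $j\ge1$ such links therefore falls into $j+1$ pieces. Each piece contains an end of a $\cJ$-link, and hence a vertex by Lemma \ref{lem:J}(b).

\item[Claim E:] Two vertices $x,y$ not separated by $\cT'$ lie in one component of $\Theta^-$.

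{\em Proof of Claim E:} By Lemma \ref{lem:groups}, $x$ and $y$ are joined by a path $\pi$ in $F^+$. An edge of $\cC$ separates no tie, so it separates the ends of a path in $F^+$ exactly when its link lies on that path. Hence $\pi$ has no $\cJ$-link. If $\pi$ has no marked node, then it is a path in $F^-$ and we are done.

Otherwise take the part of $\pi$ from its first to its last marked node, and extend it by one link along $\pi$ at each end where this is possible. Call the result $\pi'$, and let $x'$ and $y'$ be its ends on the sides of $x$ and $y$. The added links are dead. The rest of $\pi'$ consists of ties and of paths of $F$ between marked nodes. So by Lemma \ref{lem:J}(a), $\pi'$ has no live link, and $\cC$ does not separate $x'$ and $y'$.

The parts of $\pi$ from $x$ to $x'$ and from $y'$ to $y$ are (possibly trivial) paths in $F^-$, on which every edge of $\cT_0$ is constant. Since $\cT_0$ does not separate $x$ and $y$, it does not separate $x'$ and $y'$. Thus $x'$ and $y'$ are equal or adjacent in $\Theta^-$, and the claim follows.
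\end{description}

By Claims D and E, $\cl(\cT')\ge\kappa+|\cJ|$. Hence $g(\cT')\ge\kappa-|\cT_0|\ge g(\cT)$ by Claim C.
\end{proof}

\begin{cor}\label{cor:kernel}
{\sc TestCover}$(n-k)$ has a kernel with at most $\gamma k$ vertices. So does {\sc Test-$r$-Cover}$(n-k)$, with the same constant $\gamma$ for every $r$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:gain}, the question is whether $g(H)\ge k$. If $|W|\ge\gamma k$, answer {\sc Yes}. Otherwise output $(H[W],k)$, whose edges are no larger than those of $H$.
\end{proof}

\section{Optimal kernel size for {\sc Test-$r$-Cover}$(n-k)$}\label{sec:size}

For $r\ge3$, let $\Pi_r$ be the problem of deciding whether an $r$-partite $r$-uniform hypergraph has a perfect matching. Let $\Pi_2$ be the problem of deciding whether the vertices of a graph can be partitioned into paths on three vertices. These problems are NP-hard \cite{GareyJohnson}, and we use the following result of Dell and Marx \cite[Theorems 1.2 and 1.4]{DellMarx}.

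\begin{quote}
Let $r\ge2$ and $\varepsilon>0$. Unless coNP$\,\subseteq\,$NP/poly, no polynomial-time algorithm maps $N$-vertex instances of $\Pi_r$ to equivalent instances, of any fixed problem, with $O(N^{r-\varepsilon})$ bits.
\end{quote}

Dell and Marx phrase this for kernels. Their proofs use the framework of Dell and van Melkebeek \cite{DvM}, which allows any target problem. The reductions below are of a standard type; compare \cite{De,CGJMY}.

\begin{theorem}\label{thm:size}
Let $r\ge2$ be fixed. Then {\sc Test-$r$-Cover}$(n-k)$ has a kernel with $O(k^r)$ edges, which can be stored in $O(k^r)$ bits. Unless coNP$\,\subseteq\,$NP/poly, it has no kernel with $O(k^{r-\varepsilon})$ edges for any $\varepsilon>0$.
\end{theorem}
\begin{proof}
The kernel of Corollary \ref{cor:kernel} can be stored with one bit for each set of at most $r$ of its vertices.

An instance with $m$ edges has at most $rm+1$ vertices. So a kernel with $O(k^{r-\varepsilon})$ edges can be stored in $O(k^{r-\varepsilon}\log k)$ bits. It therefore suffices to reduce an $N$-vertex instance $G$ of $\Pi_r$ to an instance of {\sc Test-$r$-Cover}$(n-k)$ with $k=O(N)$.

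Let $r\ge3$. We may assume that $r$ divides $N$ and that every vertex of $G$ lies in an edge. Form $H$ from $G$ by adding an isolated vertex and, for each vertex $v$ of $G$, a new vertex $v'$ and the edge $\{v,v'\}$. A collection of edges is a test cover of $H$ if and only if it contains all $N$ new edges and its other edges cover $V(G)$. Hence $\tau(H)\le N+N/r$ if and only if $G$ has a perfect matching. We take $k=N-N/r+1$.

Let $r=2$. We may assume that $3$ divides $N$ and that every component of $G$ has at least three vertices. Form $H$ by adding an isolated vertex. A set of edges is a test cover of $H$ if and only if, in the spanning subgraph of $G$ that it forms, every component has at least three vertices. Such a set has at least $2N/3$ edges, with equality exactly when all components are paths on three vertices. We take $k=N/3+1$.
\end{proof}

\begin{rem}\label{rem:linear}
Fix $r\ge2$. Unless P$\,=\,$NP, {\sc Test-$r$-Cover}$(n-k)$ has no kernel with fewer than $k$ vertices for all large $k$, and {\sc Test-$r$-Cover}$(m-k)$ has none with fewer than $k$ edges. Such a kernel would be a trivial {\sc No}-instance or would have a smaller parameter. By iterating it until the parameter is bounded, we could solve the NP-hard problem {\sc Test-$r$-Cover} in polynomial time.
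\end{rem}

\section{An $r^{O(k)}$ algorithm for {\sc Test-$r$-Cover}$(n-k)$}\label{sec:alg}

The algorithm of \cite{CFMT} runs over all partitions of $V$. We show that when the edges have at most $r$ vertices, it is enough to keep one partial solution for each coloring of $V$ with $r^2+1$ colors. This is an application of the idea of representative families (see, e.g., \cite{FLPS}).

A \emph{key} is a map $\varphi:V\to\{0,1,\dots,r^2\}$. A collection $\cT$ \emph{fits} $\varphi$ if the vertices not covered by $\cT$ are exactly those of color $0$, and $\cT$ separates every two vertices with the same nonzero color.

\begin{lemma}\label{lem:key}
If $\cT\cup\cR$ is a test cover, then $\cT$ fits a key $\varphi$ such that $\cT'\cup\cR$ is a test cover for every $\cT'$ that fits $\varphi$.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices not covered by $\cT$, and $U'$ the set not covered by $\cR$. All other classes of $\cT$ and of $\cR$ have at most $r$ vertices. Form a graph on the classes of $\cR$ other than $U'$, joining two of them if they meet a common class of $\cT$ other than $U$. Its maximum degree is at most $r(r-1)$, so it has a proper coloring with $r(r-1)+1<r^2$ nonzero colors. Give $U'$ a further nonzero color. Let $\varphi(x)=0$ for $x\in U$, and otherwise let $\varphi(x)$ be the color of the class of $\cR$ containing $x$.

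Two vertices outside $U$ that $\cT$ does not separate lie in different classes of $\cR$. These classes are adjacent or one of them is $U'$, so their colors differ. Hence $\cT$ fits $\varphi$.

Let $\cT'$ fit $\varphi$, and let $x,y$ be distinct vertices not separated by $\cR$. They are not both in $U$, as $\cT\cup\cR$ is a test cover. If exactly one is in $U$, then $\cT'$ covers only the other. If neither is, they have the same nonzero color. In both cases $\cT'$ separates them.
\end{proof}

\begin{theorem}\label{thm:alg}
{\sc Test-$r$-Cover} can be solved in time $(r^2+1)^{2n}(n+m)^{O(1)}$.
\end{theorem}
\begin{proof}
Let $\mathfrak{F}_0=\{\emptyset\}$. Given $\mathfrak{F}_i$, consider the candidates $\cT\cup\{e\}$ with $\cT\in\mathfrak{F}_i$ and $e\in\cE$. For each key that some candidate fits, put one such candidate into $\mathfrak{F}_{i+1}$. Each step takes time $(r^2+1)^{2n}(n+m)^{O(1)}$, and the members of $\mathfrak{F}_i$ have at most $i$ edges.

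Let $\{e_1,\dots,e_s\}$ be a smallest test cover. By induction on $i$ and Lemma \ref{lem:key}, each $\mathfrak{F}_i$ with $i\le s$ has a member $\cT$ such that $\cT\cup\{e_{i+1},\dots,e_s\}$ is a test cover. So $s$ is the least $i$ for which $\mathfrak{F}_i$ contains a test cover.
\end{proof}

\begin{cor}\label{cor:alg}
For $r,k\ge2$, {\sc Test-$r$-Cover}$(n-k)$ can be solved in time $\min\{r,k\}^{O(k)}+(n+m)^{O(1)}$, where the constants do not depend on $r$. In particular, {\sc TestCover}$(n-k)$ can be solved in time $2^{O(k\log k)}+(n+m)^{O(1)}$.
\end{cor}
\begin{proof}
The kernel of Corollary \ref{cor:kernel} has at most $\gamma k$ vertices and at most $2^{\gamma k}$ edges, each of size at most $\min\{r,\gamma k\}$. Apply Theorem \ref{thm:alg} to it.
\end{proof}

\section{Discussion}\label{sec:d}

We have obtained kernels with a linear number of vertices for {\sc TestCover}$(n-k)$ and {\sc Test-$r$-Cover}$(m-k)$, and the optimal exponent of the kernel size for {\sc Test-$r$-Cover}$(n-k)$. Crowston et al.\ \cite{CGJMY} also asked whether {\sc TestCover}$(n-k)$ has a kernel of size polynomial in $k+r$. It has none unless coNP$\,\subseteq\,$NP/poly. This follows from Theorem \ref{thm:size}, and already from the lower bound for the parameter $n$ in \cite{CFMT}.

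Three questions remain. Our proof gives a constant $\gamma$ of about $10^{12}$, mostly through Lemma \ref{lem:pack}, and a small constant would be needed for practical use. We do not know whether the factor $r^3$ in Theorem \ref{thm:mk} can be reduced. Finally, can {\sc TestCover}$(n-k)$ be solved in time $2^{O(k)}(n+m)^{O(1)}$ for edges of arbitrary size? By Theorem \ref{thm:main}, this holds if and only if {\sc Test Cover} can be solved in time $2^{O(n)}(n+m)^{O(1)}$.

\end{document}
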